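\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Polynomial-time prediction and filtering of unknown hidden Markov signals in Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a $d$-dimensional signal of norm at most $R$ which is driven by an unknown Markov chain with $k$ states and observed, along a single trajectory, in standard Gaussian noise. We construct a predictor whose average Kullback--Leibler distance from the optimal one is at most $\epsilon$, and whose learning period and computing cost are $(d/\epsilon)^{O(1)}k^{O(R^2/\epsilon)}$. For fixed $R$ and $\epsilon$ this is polynomial in $k$ and $d$, where existing methods give quasi-polynomial bounds at best. No rank, separation, mixing or stationarity condition is needed. In continuous time we approximate the Wonham filter, with mean squared error $\eta R^2$, at cost $d^{O(1)}k^{O(1/\eta)}$, however large the transition rates are. We also show that in discrete time the exponent cannot be reduced by more than a logarithmic factor without improving on the Blum--Kalai--Wasserman algorithm for noisy parity.
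\end{abstract}

\noindent{\small\textit{Keywords:} hidden Markov models, Hermite expansions, moment tensors, nonlinear filtering, Wiener densities.}

\section{Introduction}\label{sec:intro}

A Markov chain observed in additive Gaussian noise is one of the basic models of signal processing. When the chain is known, the best forecast of the signal is computed by the forward recursion or, in continuous time, by the filter of Wonham~(1965). When it is unknown, the usual practice is to fit it by the EM algorithm (see e.g.~Zeitouni and Dembo,~1988), for which there is no general guarantee of global convergence.

Polynomial-time guarantees are available when the transition and emission matrices are well conditioned; see Mossel and Roch~(2006), Hsu et al.~(2012) and, for Gaussian emissions, Kontorovich et al.~(2013). They are also available when the statistician can request samples conditioned on a chosen past (Liu and Moitra,~2025). Without such help, learning the law of a hidden Markov model is as hard as learning parity with noise (Mossel and Roch,~2006).

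Prediction is easier than learning the law. Sharan et al.~(2018) showed that, for every chain with $k$ states, the last $(\log k)/\epsilon$ observations suffice to predict with average Kullback--Leibler error $\epsilon$. On an alphabet of size $A$ this leads to a cost of $A^{O((\log k)/\epsilon)}$, which is quasi-polynomial when $A$ is a power of $k$. They also showed, under a conjecture on random constraint satisfaction, that this bound is essentially optimal for efficient algorithms. Han et al.~(2024) determined optimal prediction risks, including for Gaussian emissions, but their optimal procedures are not polynomial in $k$. To our knowledge it has remained open whether, in Gaussian noise, a fixed accuracy can be reached in time polynomial in both the number of states and the dimension.

In this paper we answer this question positively for every bounded signal-to-noise ratio. Thus the quasi-polynomial barrier for discrete emissions disappears when the noise is Gaussian. We treat logarithmic and squared loss in discrete time, and the filtering problem in continuous time, where we need no bound on the transition rates. A reduction from noisy parity shows that our discrete-time exponents are nearly the right ones.

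Our construction uses several known ideas. The short-memory argument, and the parity chains in the lower bound, are adapted from Sharan et al.~(2018). Wiener chaos expansions of the filter of a known model appear in Lototsky et al.~(1997). From Delaigle and Meister~(2019) we take the estimation of a Wiener density by a Hermite series truncated in total degree, and a bound on the error of a finite-dimensional approximation in terms of a Hilbert--Schmidt norm. The recursive compression of moment tensors is due to Liu and Li~(2022) and Diakonikolas and Kane~(2024), and the use of imaginary noise to remove bias goes back at least to Stefanski~(1989). What we add is a way to combine these tools on one non-mixing trajectory, with a cost governed by the signal energy in a window instead of the number of hidden paths, and a discretisation bound which is uniform in the transition rates.

Section~\ref{sec:model} introduces the two models and the loss functions. In Section~\ref{sec:method} we construct the predictor. Section~\ref{sec:theory} contains a finite sample bound, the complexity bounds which follow from it, and the lower bound. All proofs are in Section~\ref{sec:proofs}.

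\section{Model, data and applications}\label{sec:model}

\subsection{Model and data}

In discrete time we observe
\begin{equation}\label{eq:disc}
Y_t=\theta_t+Z_t\,,\qquad t=1,2,\ldots,
\end{equation}
where the $Z_t$'s are i.i.d.~$N(0,I_d)$ and independent of the hidden variables. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, and fix $k\geq2$.\\[2mm]
\noindent{\bf Assumption 1}\\
We have $|\theta_t|\leq R$. There are hidden states $X_0,X_1,\ldots\in\{1,\ldots,k\}$ such that, given all hidden variables up to time $t-1$, the law of $(X_t,\theta_t)$ depends only on the value of $X_{t-1}$, and not on $t$.\\[2mm]
The usual hidden Markov model is the case $\theta_t=h(X_t)$. Let $P_t$ and $m_t$ denote the conditional law and the conditional mean of $Y_t$ given $Y_1,\ldots,Y_{t-1}$. These are the optimal forecasts for someone who knows the model. A predictor uses $Y_1,\ldots,Y_{t-1}$ and independent random numbers to produce either a vector $\hat\theta_t$ or a law $\hat P_t$, the latter in the form of a sampling procedure. We measure its quality by
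$$
{\cal R}_T=\frac1{R^2T}\sum_{t=1}^TE|\hat\theta_t-m_t|^2\qquad\mbox{or}\qquad{\cal K}_T=\frac1T\sum_{t=1}^TE\,\KL(P_t\,\|\,\hat P_t)\,.
$$
The first is the excess mean squared error relative to $R^2$, and the second is the excess logarithmic loss.

In continuous time we observe
\begin{equation}\label{eq:cont}
Y(t)=\int_0^th\{X(u)\}\,du+B(t)\,,\qquad t\geq0\,,
\end{equation}
where $B$ is a standard Wiener process in $\mathbb R^d$, independent of $X$.\\[2mm]
\noindent{\bf Assumption 2}\\
$X$ is a time-homogeneous Markov chain on $\{1,\ldots,k\}$, and $|h|\leq R$.\\[2mm]
The optimal filter is $\pi(t)=E[h\{X(t)\}\mid Y(u),\,u\leq t]$. For a causal estimator $\hat h$ we put
$$
{\cal R}^c_T=\frac1{R^2T}\int_0^TE|\hat h(t)-\pi(t)|^2\,dt\,.
$$

In both models only $k$, $d$, $R$ and the noise level are known. The initial law is arbitrary. Costs are counted in the real-number model: arithmetic operations, comparisons, accesses to stored data, and Gaussian or uniform random draws cost one unit, and diagonalising a symmetric $p\times p$ matrix costs $O(p^3)$. Throughout, $C$ denotes a universal constant whose value may change from line to line.

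\subsection{Density of the data and regression functions}\label{sec:density}

We shall reduce prediction to the following regression problem. Let $\mu$ be the law of a pair $(\vartheta,\psi)\in\mathbb R^D\times\mathbb R^d$ with $|\vartheta|^2\leq\Lambda$ and $|\psi|\leq R$. An observation from $\mu$ is a pair $(y,y')=(\vartheta+z,\psi+z')$, where $z$ and $z'$ are independent standard Gaussian vectors. Put $\tilde\psi=(1,\psi/R)\in\mathbb R^{1+d}$ and
\begin{equation}\label{eq:F}
F_\mu(y)=\big(f_\mu(y),g_\mu(y)\big)=E_\mu\big\{\tilde\psi\,\exp\big(\langle\vartheta,y\rangle-|\vartheta|^2/2\big)\big\}\,.
\end{equation}
The first coordinate $f_\mu$ is the density of $y$ with respect to the standard Gaussian measure $\gamma$, and the regression function is $m_\mu(y)=E(\psi\mid y)=R\,g_\mu(y)/f_\mu(y)$. We write $\|\cdot\|_p$ for the norm of $L_p(\gamma)$. The map $\mu\mapsto F_\mu$ is linear, and
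\begin{equation}\label{eq:Fnorm}
\|F_\mu\|_1\leq\sqrt2\,,\qquad\|F_\mu\|_2^2\leq2e^\Lambda\,.
\end{equation}

For $(f,g)\in\mathbb R\times\mathbb R^d$, let $\Psi(f,g)$ be $R$ times the projection of $g/f$ on the unit ball if $f>0$, and zero otherwise. The next lemma shows that it is enough to estimate $F_\mu$; small denominators do no harm.

\begin{lem}\label{L:ratio}
For every measurable $\hat F:\mathbb R^D\to\mathbb R^{1+d}$,
$$E_\mu\big|\Psi\{\hat F(y)\}-m_\mu(y)\big|^2\leq8R^2\,\|\hat F-F_\mu\|_1\,.$$
\end{lem}

\subsection{Applications}

Our results apply when parameter estimation is ill-posed. For example, many states may have the same mean, as in aggregated Markov models of ion channels. The chain may also be periodic, reducible, or so slow that it does not reach equilibrium during the experiment.

A second application is sequential modelling of continuous-time records. By Girsanov's theorem, $R^2T\,{\cal R}^c_T/2$ is the expected Kullback--Leibler divergence on $[0,T]$ from the law of $Y$ to the law of the process with causal drift $\hat h$. Our filter therefore also provides a generative model for $Y$ whose log-likelihood per unit time is nearly optimal.

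\section{Methodology}\label{sec:method}

\subsection{Existing methods}

Take $R=1$ and a fixed accuracy. By Sharan et al.~(2018) it suffices to look at windows of $N\asymp\log k$ observations. Quantising them and counting patterns costs at least $2^{dN}$. Alternatively, one can regard a window as a mixture of $k^N$ spherical Gaussians. The mixture algorithms of Diakonikolas and Kane~(2024) and Do and Dao~(2026) are polynomial in the number of components, which gives $k^{O(\log k)}$ even if independent windows are available. A Hermite series with all its coefficients has $(Nd)^{O(\log k)}$ terms. In continuous time matters are worse, because the hidden chain can jump arbitrarily often in a window.

We keep the Hermite series, but compute it in a small basis chosen from the data.

\subsection{Finite-dimensional approximation}\label{sec:approx}

Divide time into windows of $N$ steps, and put $\Lambda=NR^2$. Window $w=0,1,\ldots$ consists of the times $t=wN+b$, $b=1,\ldots,N$, and starts from the state $s_w=X_{wN}$. Let
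$$m_t^*=E(\theta_t\mid s_w,Y_{wN+1},\ldots,Y_{t-1})\,.$$
By the Markov property, $m_t^*$ does not change if we also condition on all variables up to time $wN$ and on the random numbers of the predictor. Orthogonality of conditional expectations then gives
\begin{equation}\label{eq:oracle}
E|\hat\theta_t-m_t|^2=E|\hat\theta_t-\theta_t|^2-E|m_t-\theta_t|^2\leq E|\hat\theta_t-m^*_t|^2\,.
\end{equation}

Let $\mu_b^s$ be the law of $(\vartheta,\psi)=((\theta_1,\ldots,\theta_{b-1}),\theta_b)$ given $X_0=s$. For a probability vector $\nu$, let $\mu_b^\nu=\sum_s\nu(s)\mu_b^s$. These are laws of the type considered in Section~\ref{sec:density}, with $D=(b-1)d$, and $m_t^*$ is the regression function of $\mu_b^{s_w}$ evaluated at the observed part of the window. The next lemma bounds the price of not knowing the initial state.

\begin{lem}\label{L:memory}
Under Assumption 1, for all $s$ and $\nu$,
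$$\sum_{b=1}^NE_{\mu_b^s}\big|m_{\mu_b^s}(y)-m_{\mu_b^\nu}(y)\big|^2\leq2(1+R^2)\log\{1/\nu(s)\}\,.$$
\end{lem}

In continuous time we use windows of length $L$, each divided into $N$ bins $I_b$ of length $\delta=L/N$. We put
\begin{equation}\label{eq:bins}
Y_b=\delta^{-1/2}\int_{I_b}dY(t)\,,\qquad\theta_b=\delta^{-1/2}\int_{I_b}h\{X(t)\}\,dt\,.
\end{equation}
These variables satisfy \eqref{eq:disc} and Assumption 1, with $R$ replaced by $R\sqrt\delta$, so that $\Lambda=R^2L$. The signal need not be close to its bin averages. Nevertheless, little information is lost.

\begin{lem}\label{L:bins}
Suppose that Assumption 2 holds, that $X(0)=s$ is fixed, and that $\Lambda=R^2L\geq1$ and $N\geq4\Lambda$. Let $m_b^*=E(\theta_b\mid Y_1,\ldots,Y_{b-1})$. Then
$$
\sum_{b=1}^N\int_{I_b}E\big|h\{X(t)\}-\delta^{-1/2}m_b^*\big|^2dt-\int_0^LE\big|h\{X(t)\}-\pi(t)\big|^2dt\leq Ce^{2\Lambda}(k^2/N)^{1/4}.
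$$
\end{lem}

\subsection{Choosing the basis and estimating $F_\mu$}\label{sec:est}

Our estimator has three integer parameters: a degree $K$, a rank $r$ and a batch size $n$. Suppose for now that we have $n_*=(K+1)n$ independent observations $(y_l,y_l')$ from $\mu$, split into batches $0,\ldots,K$ of size $n$. Draw independent $G_l\sim N(0,I_D)$ and put $\xi_l=y_l+iG_l$. For every polynomial $q$, the variable $q(\xi_l)$ is an unbiased estimator of $q(\vartheta_l)$.

We construct vector-valued homogeneous polynomials $\phi_0,\ldots,\phi_K$ recursively, starting from $\phi_0\equiv1$. Given $\phi_{j-1}$, let
$$
u_j(x)=j^{-1/2}\,\phi_{j-1}(x)\otimes x\,,\qquad\hat M_j=\frac1n\sum_{l\in\text{batch }j}\re\big\{u_j(\xi_l)u_j(\xi_l)^\top\big\}\,.
$$
There is no complex conjugation in this formula. Let the rows of $U_j$ be orthonormal eigenvectors of $\hat M_j$ for its $r$ largest eigenvalues, or a full orthonormal basis if $\hat M_j$ has at most $r$ rows. Put $\phi_j=U_ju_j$. Each $u_j$ has at most $rD$ coordinates, so no large tensor is ever formed.

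Finally, with new independent $G_1',\ldots,G_n'\sim N(0,I_D)$, define
\begin{equation}\label{eq:est}
\hat C_j=\frac1n\sum_{l\in\text{batch }0}\binom{1}{y_l'/R}\re\phi_j(\xi_l)^\top,\qquad
\hat F(y)=\frac1n\sum_{l=1}^n\sum_{j=0}^K\hat C_j\re\phi_j(y+iG_l')\,.
\end{equation}
When $D=0$, only the term $j=0$ is present.

\subsection{Predicting from a single trajectory}\label{sec:online}

At time $t=wN+b$, draw $n_*$ indices independently and uniformly from $\{0,\ldots,w-1\}$. If $w=0$, or if two indices coincide, put $\hat F=0$. Otherwise compute $\hat F$ as at \eqref{eq:est}, where each selected window supplies its first $b-1$ observations as $y$ and its $b$th observation as $y'$. Our predictor is
\begin{equation}\label{eq:pred}
\hat\theta_t=\Psi\big\{\hat F(Y_{wN+1},\ldots,Y_{t-1})\big\}\,.
\end{equation}
In continuous time we apply it to the bins at \eqref{eq:bins}, and put $\hat h=\delta^{-1/2}\hat\theta_b$ on $I_b$.

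To obtain a predictive law in model \eqref{eq:disc}, we first split each observation into $M$ pieces,
\begin{equation}\label{eq:split}
Y_{t,a}=M^{-1/2}Y_t+G_{t,a}-M^{-1}\sum_{a'=1}^MG_{t,a'}\,,\qquad a=1,\ldots,M\,,
\end{equation}
where the $G_{t,a}$'s are i.i.d.~$N(0,I_d)$. Given the signal, the pieces are independent $N(M^{-1/2}\theta_t,I_d)$ vectors, and $Y_t=M^{-1/2}\sum_aY_{t,a}$. We apply \eqref{eq:pred} to the sequence of pieces, with $N$ a multiple of $M$. To sample from $\hat P_t$, we simulate the next $M$ pieces one at a time. Each is drawn from $N(\hat\theta_{t,a},I_d)$, where $\hat\theta_{t,a}$ is the prediction based on the real and simulated pieces that precede it. We return their sum divided by $\sqrt M$.

\section{Theoretical properties}\label{sec:theory}

\subsection{Finite sample properties}

We begin with the estimator at \eqref{eq:est}.

\begin{prop}\label{P:est}
For every $\mu$ as in Section~\ref{sec:density}, $E\|\hat F-F_\mu\|_2^2\leq{\cal V}+{\cal B}+{\cal D}$, where
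$$
{\cal V}=\frac{4r\,(KD+1+d/R^2)\,e^{2\Lambda+4K}}{\sqrt n}\,,\qquad{\cal B}=2^{1-K}e^{2\Lambda}\,,\qquad{\cal D}=\frac{2Ke^{2\Lambda}}r\,.
$$
\end{prop}

Here ${\cal V}$ is the sampling error, ${\cal B}$ comes from truncating the degree and ${\cal D}$ from truncating the rank. The dimension enters only linearly, and the number of atoms of $\mu$ plays no role.

Given $N$ and $\eta\in(0,1]$, put $\rho=\eta^2/(2^{15}k)$ and take $D=Nd$ in ${\cal V}$. Choose $K$, then $r$, then $n$, as the smallest positive integers which make ${\cal B}$, ${\cal D}$ and ${\cal V}$, respectively, at most $\rho^2/3$. Let $W_0=\lceil\{8(n_*^2+e^\Lambda+k)/\rho\}^2\rceil$.

\begin{thm}\label{T:finite}
Under Assumption 1 and with these parameters, for all $W\geq W_0$,
$$
\frac1{W\Lambda}\sum_{t=1}^{WN}E|\hat\theta_t-m_t^*|^2\leq\frac{8(1+R^2)\log k}\Lambda+\frac\eta4\,.
$$
Both $W_0$ and the cost of one prediction are at most $\{dN(1+1/R)\,k\,e^\Lambda/\eta\}^C$.
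\end{thm}

The proof, like those of \eqref{eq:oracle} and Lemma~\ref{L:memory}, uses the Markov property only at the ends of windows. That is, given the hidden past, the law of the signals in window $w$ and of $s_{w+1}$ must depend only on $s_w$. Hence the theorem also applies, with the same $k$, to the pieces at \eqref{eq:split}.

\subsection{Complexity bounds}

Taking $\Lambda$ proportional to $\log k$ gives our main results.

\begin{thm}\label{T:disc}
Under Assumption 1, the parameters of our predictors can be chosen so that the following holds.
\begin{itemize}
\item[(a)] Let $\eta\in(0,1]$ and ${\cal T}=\{d(1+1/R)\}^Ck^{C(1+R^2)/\eta}$. Then ${\cal R}_T\leq\eta$ for all $T\geq{\cal T}$, and each prediction costs at most ${\cal T}$ operations.
\item[(b)] Let $0<\epsilon\leq\min(1,R^2)$ and ${\cal T}=(d/\epsilon)^Ck^{CR^2/\epsilon}$. Then ${\cal K}_T\leq\epsilon$ for all $T\geq{\cal T}$, and each draw from $\hat P_t$ costs at most ${\cal T}$ operations.
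\end{itemize}
\end{thm}

When $R^2<\epsilon$, the constant forecast $N(0,I_d)$ already has ${\cal K}_T\leq\epsilon$.

\begin{thm}\label{T:cont}
Let $\eta\in(0,1]$ and ${\cal T}=d^Ck^{C/\eta}$. Under Assumption 2, the parameters of our filter can be chosen so that ${\cal R}_T^c\leq\eta$ whenever $R^2T\geq{\cal T}$. The filter reads $Y$ on a regular grid, and uses at most ${\cal T}$ operations per time interval of length $R^{-2}$.
\end{thm}

The bound in Theorem~\ref{T:cont} does not depend on the generator of $X$, and $R$ only sets the unit of time. We have not optimised the constants $C$, and make no claim about the practical performance of these procedures.

Next we show that the form of the exponent is nearly optimal. In the problem of learning parity with noise (LPN) in dimension $\mathsf n$, one receives independent pairs $(x,v)$, with $x$ uniform on $\mathbb F_2^{\mathsf n}$. Either $v$ is an independent fair bit, or $v=\langle a,x\rangle+e$, where $a$ is a fixed secret drawn uniformly from $\mathbb F_2^{\mathsf n}$ and $e$ is an independent Bernoulli$(1/8)$ bit. The advantage of a test is the difference between its acceptance probabilities in the two cases.

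\begin{thm}\label{T:lower}
Let $\beta\geq9$ and $J$ be integers, with $1\leq R^2\leq\beta$ and $R^2\leq J\leq2^\beta$. Put $k=2^{4\beta}$, $d=2^\beta$ and $\eta=R^2/(900J)$. Suppose that a predictor costs at most ${\cal T}$ operations per step and achieves ${\cal R}_T\leq\eta$ for all $T\geq{\cal T}$ and all models with $\theta_t=h(X_t)$ satisfying Assumption 1. Then LPN in dimension
$$\mathsf n=\beta J=\frac{R^2\log_2k}{3600\,\eta}$$
has a test with advantage at least $1/16$ which uses $k^C{\cal T}^2$ operations in the same model of computation. The same is true with ${\cal K}_T$ in place of ${\cal R}_T$.
\end{thm}

Taking $R=1$ and $J=2^\beta$, we see that a cost polynomial in $k$, $d$ and $1/\eta$ would give a polynomial-time test for LPN. More generally, Theorem~\ref{T:disc} has cost $2^{O(\mathsf n)}$ on these instances. For $J\geq\beta$, a cost of $2^{o(\mathsf n/\log\mathsf n)}$ would improve on the $2^{O(\mathsf n/\log\mathsf n)}$ algorithm of Blum et al.~(2003). We do not close this logarithmic gap, and we do not prove a lower bound in continuous time.

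\section{Proofs}\label{sec:proofs}

\subsection{Side results}

The pairing $\langle\cdot,\cdot\rangle$ of tensors is bilinear. Let $\zeta=G+iG'$, where $G$ and $G'$ are independent $N(0,I_D)$. The monomials $\zeta^\alpha$ are orthogonal, with $E|\zeta^\alpha|^2=2^{|\alpha|}\alpha!$. Hence homogeneous polynomials in $\zeta$ of different degrees are orthogonal and, for a real tensor $a$ of order $j$,
\begin{equation}\label{eq:fock}
E|\langle a,\zeta^{\otimes j}\rangle|^2\leq2^jj!\,|a|^2\,.
\end{equation}
Symmetrise $a$ and expand $\langle a,(\vartheta+\zeta)^{\otimes j}\rangle=\sum_l\binom jl\langle a_l,\zeta^{\otimes l}\rangle$, where $|a_l|\leq|a||\vartheta|^{j-l}$. Since $\binom jl\,l!\leq j^l$, we get
\begin{equation}\label{eq:unbiased}
E\langle a,(\vartheta+\zeta)^{\otimes j}\rangle=\langle a,\vartheta^{\otimes j}\rangle\,,\qquad E|\langle a,(\vartheta+\zeta)^{\otimes j}\rangle|^2\leq(|\vartheta|^2+2j)^j|a|^2\,.
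\end{equation}

The Hermite tensors $H_j(y)=E(y+iG)^{\otimes j}$ of different orders are orthogonal in $L_2(\gamma)$, and satisfy
\begin{equation}\label{eq:hermite}
e^{\langle\vartheta,y\rangle-|\vartheta|^2/2}=\sum_{j\geq0}\langle\vartheta^{\otimes j},H_j(y)\rangle/j!\,,\qquad\|\langle a,H_j\rangle\|_2^2\leq j!\,|a|^2\,.
\end{equation}

Finally, let $\theta$ be a random vector with mean $m$ and $|\theta|\leq\varrho\leq1/2$, and let $P$ be the law of $\theta+Z$, with $Z$ independent and standard Gaussian. Then, for every vector $c$,
\begin{equation}\label{eq:smallKL}
\KL\{P\,\|\,N(c,I)\}\leq|m-c|^2/2+16\varrho^4\,.
\end{equation}
Indeed, the left side equals $|m-c|^2/2+\KL\{P\,\|\,N(m,I)\}$. The last term is at most the $\chi^2$-divergence $E\exp\langle\theta-m,\theta'-m\rangle-1$, where $\theta'$ is an independent copy of $\theta$. The exponent has mean zero and modulus at most $4\varrho^2\leq1$, and $e^x\leq1+x+x^2$ for $|x|\leq1$.

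\subsection{Proofs of Lemmas~\ref{L:ratio} and \ref{L:memory}}

\begin{proof}[Proof of Lemma~\ref{L:ratio}]
Write $F_\mu=(f,g)$, $\hat F=(\hat f,\hat g)$ and $\Delta=|\Psi(\hat F)/R-g/f|$. We have $|g|\leq f$ and $\Delta\leq2$. If $|\hat f-f|\geq f/2$, then $f\Delta\leq4|\hat f-f|$. Otherwise $\hat f\geq f/2$ and, since the projection is a contraction,
$$f\Delta\leq f\,\big(|\hat g-g|+|\hat f-f|\big)/\hat f\leq4|\hat F-F_\mu|\,.$$
In both cases $f\Delta^2\leq8|\hat F-F_\mu|$. Integrate with respect to $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:memory}]
Let $P^s$ and $P^\nu$ be the laws of $(Y_1,\ldots,Y_N)$, and let $P_b^s$ and $P_b^\nu$ be the corresponding conditional laws of $Y_b$ given the past. Since $P^\nu\geq\nu(s)P^s$, the chain rule gives
$$\sum_bE_{P^s}\KL(P_b^s\,\|\,P_b^\nu)=\KL(P^s\,\|\,P^\nu)\leq\log\{1/\nu(s)\}\,.$$
The law $P_b^\nu$ is that of a vector of norm at most $R$ plus an independent standard Gaussian vector. By Hoeffding's lemma, its centred log-Laplace transform at $v$ is at most $(1+R^2)|v|^2/2$. The Donsker--Varadhan inequality therefore yields
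$$\langle v,m_{\mu_b^s}-m_{\mu_b^\nu}\rangle\leq\KL(P_b^s\,\|\,P_b^\nu)+(1+R^2)|v|^2/2\,.$$
Optimise over $v$, take expectations and sum over $b$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:bins}}

\noindent{\it Step 1: reduction to a second moment kernel.} Regard $H(t)=h\{X(t)\}$ as a random element of $L_2([0,L];\mathbb R^d)$, so that $\|H\|^2\leq\Lambda$. Let $\Pi$ be the projection on functions that are constant on each bin. In this proof, $\|\cdot\|_2$ and $E_0$ refer to Wiener measure. The Wiener density of $Y$ is
$$f(y)=E\exp\Big(\int_0^LH\,dy-\|H\|^2/2\Big)\,.$$
Its conditional expectation $\bar f$ given the bin increments has the same form, with $\Pi H$ in place of $H$.

By orthogonality, the left side of the lemma equals
$$\Delta=\int_0^LE|\pi(t)|^2\,dt-\sum_bE|m_b^*|^2\,.$$
The innovations form of Girsanov's theorem gives $\int_0^LE|\pi(t)|^2dt=2E_0(f\log f)$; see Duncan~(1970). The chain rule and \eqref{eq:smallKL}, with $c=0$ and $\varrho^2=\Lambda/N$, give
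$$2E_0(\bar f\log\bar f)\leq\sum_bE|m_b^*|^2+32\Lambda^2/N\,.$$
By convexity of $x\log x$,
$$E_0(f\log f-\bar f\log\bar f)\leq E_0\{(f-\bar f)\log f\}\leq\|f-\bar f\|_2\,\|\log f\|_2\,.$$
We have $\log f\leq f$ and, by Jensen's inequality, $\log f\geq\int(EH)\,dy-\Lambda/2$. Thus $\|\log f\|_2\leq e^{\Lambda/2}+\sqrt\Lambda+\Lambda/2\leq3e^{\Lambda/2}$.

To bound $\|f-\bar f\|_2$ we argue as in Lemma~3.1(b) of Delaigle and Meister~(2019). Let $H'$ be an independent copy of $H$, let $\Gamma$ be the operator with kernel $\Gamma(t,u)=E\{H(t)H(u)^\top\}$, and let $S$ be the Hilbert--Schmidt norm of $(I-\Pi)\Gamma(I-\Pi)$. Then
$$
\|f-\bar f\|_2^2=E\big(e^{\langle H,H'\rangle}-e^{\langle\Pi H,\Pi H'\rangle}\big)\leq e^\Lambda E\big|\langle(I-\Pi)H,(I-\Pi)H'\rangle\big|\leq e^\Lambda S\,.
$$
Consequently $\Delta\leq6e^\Lambda S^{1/2}+32\Lambda^2/N$, and it suffices to prove that
\begin{equation}\label{eq:HS}
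S^2\leq Ck^2\Lambda^2/N\,.
\end{equation}

\noindent{\it Step 2: a resolvent bound.} Let $Q$ be the generator of $X$, let $A=L^{-1}I-Q$, and let
$$p_x=L^{-1}\int_0^\infty e^{-t/L}P\{X(t)=x\}\,dt\,.$$
We discard the states with $p_x=0$, which are never visited, and write $\langle\cdot,\cdot\rangle_{(p)}$ and $\|\cdot\|_{(p)}$ for the Hermitian product and the norm of $L_2(p)$. We use a cycle argument, familiar from the study of eigenvalues of nonnegative matrices (see e.g.~Kellogg and Stephens,~1978).

Add a vertex $\partial$ and define flows $c_{xx'}=p_xQ_{xx'}$ for $x\neq x'$, $c_{x\partial}=p_x/L$ and $c_{\partial s}=1/L$. Since $p^\top A=L^{-1}e_s^\top$, inflow equals outflow at every vertex. The flow is therefore a nonnegative combination of directed cycles of lengths between $2$ and $k+1$. For a complex function $v$, extended by $v_\partial=0$,
$$\langle Av,v\rangle_{(p)}=\sum_{x,x'}c_{xx'}\,\bar v_x(v_x-v_{x'})\,.$$
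By the discrete Fourier transform, a cycle of length $\ell$ contributes a nonnegative combination of the numbers $1-z$ with $z^\ell=1$. These satisfy $|\im(1-z)|\leq\cot(\pi/\ell)\re(1-z)$, and $\cot(\pi/\ell)\leq k$. Hence
$$|\im\langle Av,v\rangle_{(p)}|\leq k\re\langle Av,v\rangle_{(p)}\,.$$
If $(A+i\omega)v=v_0$ with $\omega$ real, take the product with $v$ and separate real and imaginary parts. This gives $|\omega|\|v\|_{(p)}^2\leq(k+1)\|v_0\|_{(p)}\|v\|_{(p)}$. Applying this to each coordinate of $h$, we obtain
$$\|(A+i\omega)^{-1}h\|_{(p)}\leq2kR/|\omega|\,.$$

The function $g(u)=e^{-uA}h\,1\{u\geq0\}$ has Fourier transform $(A+i\omega)^{-1}h$. By Plancherel's theorem, for $a>0$,
$$\int\|g(u+a)-g(u)\|_{(p)}^2\,du\leq\frac{4k^2R^2}{2\pi}\int\frac{|e^{i\omega a}-1|^2}{\omega^2}\,d\omega=4k^2R^2a\,.$$
For $u\geq0$ we have
$$e^{(u+a)Q}h-e^{uQ}h=e^{(u+a)/L}\{g(u+a)-g(u)\}+(e^{a/L}-1)e^{uQ}h\,,$$
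and $|e^{uQ}h|\leq R$. It follows that, for $0<a\leq\delta$,
\begin{equation}\label{eq:shift}
\int_0^{L-a}\big\|e^{(u+a)Q}h-e^{uQ}h\big\|_{(p)}^2\,du\leq Ck^2R^2\delta\,.
\end{equation}

\noindent{\it Step 3: proof of \eqref{eq:HS}.} On each square $I_b\times I_{b'}$, the kernel of $(I-\Pi)\Gamma(I-\Pi)$ is obtained from $\Gamma$ by centring in both variables, and each centring is a contraction. The diagonal squares contribute at most $NR^4\delta^2=\Lambda^2/N$ to $S^2$. For $b<b'$, we keep only the centring in the later variable, so that the square contributes at most
$$\frac1\delta\int_{I_b}\ \iint_{u<u',\ u,u'\in I_{b'}}|\Gamma(t,u')-\Gamma(t,u)|^2\,du\,du'\,dt\,.$$
By the Markov property, the integrand is at most
$$R^2\,E\big|\big(e^{(u'-t)Q}h-e^{(u-t)Q}h\big)\{X(t)\}\big|^2\,.$$
Moreover, $\int_0^LP\{X(t)=x\}\,dt\leq eLp_x$. Put $a=u'-u\in(0,\delta)$, sum over $b<b'$ and apply \eqref{eq:shift}. The total is at most $Ck^2R^4L\delta=Ck^2\Lambda^2/N$. The squares with $b>b'$ contribute the same amount by symmetry. This proves \eqref{eq:HS} and the lemma.\hfill$\square$

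\subsection{Proof of Proposition~\ref{P:est}}

Put $V_0=1$ and $V_j=U_j(V_{j-1}\otimes I_D)$. These matrices have orthonormal rows, and
$$\phi_j(x)=V_jx^{\otimes j}/\sqrt{j!}\,,\qquad u_j(x)=(V_{j-1}\otimes I_D)\,x^{\otimes j}/\sqrt{j!}\,.$$
We use the inequality $x^j/j!\leq e^x$ repeatedly.

Condition on batches $1,\ldots,j-1$ and let $M_j=E_\mu\{u_j(\vartheta)u_j(\vartheta)^\top\}$. This matrix is positive semidefinite, with trace at most $e^\Lambda$. Each entry of $u_j(x)u_j(x)^\top$ has the form $\langle a,x^{\otimes2j}\rangle/j!$ with $|a|=1$. By \eqref{eq:unbiased}, $\hat M_j$ is unbiased for $M_j$, and each entry has variance at most $(\Lambda+4j)^{2j}/(n\,j!^2)\leq e^{2\Lambda+8K}/n$. Hence
$$E\|\hat M_j-M_j\|_{\op}\leq rD\,e^{\Lambda+4K}/\sqrt n\,.$$
The $(r+1)$th eigenvalue of $M_j$ is at most $e^\Lambda/r$. By Weyl's inequality and the choice of $U_j$,
\begin{equation}\label{eq:kappa}
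\kappa_j:=\big\|(I-U_j^\top U_j)M_j(I-U_j^\top U_j)\big\|_{\op}\leq e^\Lambda/r+2\|\hat M_j-M_j\|_{\op}\,.
\end{equation}

Now fix the $U_j$'s, and define
$$e_j=(I-V_j^\top V_j)\vartheta^{\otimes j}/\sqrt{j!}\,,\qquad\tau_j=\sup_{|a|=1}E_\mu\langle a,e_j\rangle^2\,.$$
The residual $e_j$ itself need not be small, but $\tau_j$ is. To see this, note that $\tau_0=0$ and
$$e_j=j^{-1/2}\,e_{j-1}\otimes\vartheta+(V_{j-1}\otimes I_D)^\top(I-U_j^\top U_j)\,u_j(\vartheta)\,,$$
where the two terms lie in fixed orthogonal subspaces. For a matrix $a$,
$$E_\mu(e_{j-1}^\top a\,\vartheta)^2\leq\Lambda E_\mu|a^\top e_{j-1}|^2\leq\Lambda\tau_{j-1}|a|^2\,.$$
Splitting a unit vector along the two subspaces, and using the Minkowski and Cauchy--Schwarz inequalities, we get $\tau_j\leq\Lambda\tau_{j-1}/j+\kappa_j$. Therefore $\tau_j\leq\sum_{l\leq j}\kappa_l\Lambda^{j-l}/(j-l)!$ and, by \eqref{eq:kappa},
\begin{equation}\label{eq:tau}
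2E\sum_{j\leq K}\tau_j\leq2e^\Lambda E\sum_{l\leq K}\kappa_l\leq{\cal D}+4KrD\,e^{2\Lambda+4K}/\sqrt n\,.
\end{equation}

Let $T_j=E_\mu\{\tilde\psi(\vartheta^{\otimes j})^\top\}/\sqrt{j!}$ and $C_j=T_jV_j^\top$. By \eqref{eq:hermite}, $F_\mu=\sum_jT_jH_j/\sqrt{j!}$. The terms with $j>K$ have total squared norm at most $2\sum_{j>K}\Lambda^j/j!\leq{\cal B}$. The mean of $\hat F$ over the $G_l'$'s is $\bar F=\sum_{j\leq K}\hat C_jV_jH_j/\sqrt{j!}$, so that
$$\|\bar F-F_\mu\|_2^2\leq{\cal B}+\sum_{j\leq K}\big\{|\hat C_j-C_j|^2+|E_\mu(\tilde\psi e_j^\top)|^2\big\}\,.$$
Applying the Cauchy--Schwarz inequality to each row gives $|E_\mu(\tilde\psi e_j^\top)|^2\leq\tau_jE_\mu|\tilde\psi|^2\leq2\tau_j$.

Given $(\vartheta_l,\psi_l)$, the variables $y_l'$ and $\xi_l$ are independent. By \eqref{eq:unbiased}, each summand of $\hat C_j$ therefore has mean $C_j$ and second moment at most $A=(2+d/R^2)\,r\,e^{\Lambda+2K}$. Thus $E|\hat C_j-C_j|^2\leq A/n$ and $E|\hat C_j|^2\leq A$. By \eqref{eq:fock} and orthogonality,
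$$E\|\hat F-\bar F\|_2^2\leq\frac1n\sum_{j\leq K}2^jE|\hat C_j|^2\leq(K+1)2^KA/n\,.$$
The errors $\hat F-\bar F$ and $\bar F-F_\mu$ are uncorrelated. Finally,
$$(K+1)(1+2^K)A/n\leq4r(1+d/R^2)\,e^{\Lambda+4K}/n\,.$$
Adding these bounds to \eqref{eq:tau} proves the proposition.\hfill$\square$

\subsection{Proof of Theorem~\ref{T:finite}}

Define the random probability vectors
$$\nu_w(s)=\frac{1+\#\{v<w:s_v=s\}}{w+k}\,.$$
They appear only in the analysis. Fix $b$, let $\hat F_w$ be the estimator used at time $wN+b$, and let $F_w=F_{\mu_b^{\nu_w}}$.

First we show that $\hat F_w$ is close to $F_w$. Let $\hat\mu_w$ be the empirical law of the hidden pairs $(\vartheta_v,\psi_v)$ in the windows $v<w$. Condition on all hidden variables. If we added fresh noise to each selected pair, we would have i.i.d.~observations from $\hat\mu_w$. On the event that the indices are distinct, the actual sample has this same law. The complementary event has probability at most $n_*^2/w$. By Proposition~\ref{P:est} and \eqref{eq:Fnorm}, for $w\geq1$,
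$$E\|\hat F_w-F_{\hat\mu_w}\|_1\leq\rho+\sqrt2\,n_*^2/w\,.$$

Let $F^{(v)}$ be the function at \eqref{eq:F} for the point mass at $(\vartheta_v,\psi_v)$. By the Markov property, the functions $F^{(v)}-F_{\mu_b^{s_v}}$ are martingale differences in $L_2(\gamma)$, with second moments at most $2e^\Lambda$. Their average over $v<w$ thus has expected norm at most $(2e^\Lambda/w)^{1/2}$. Also, the empirical law of $s_0,\ldots,s_{w-1}$ is within $2k/w$ of $\nu_w$ in $\ell_1$. Altogether, $a_w=E\|\hat F_w-F_w\|_1$ satisfies $a_0\leq\sqrt2$ and
$$a_w\leq\rho+\sqrt2\,(n_*^2+e^{\Lambda/2}+2k)/\sqrt w\,,\qquad w\geq1\,.$$
Consequently, for $W\geq W_0$,
\begin{equation}\label{eq:abar}
\frac1W\sum_{w<W}a_w\leq\rho+8(n_*^2+e^\Lambda+k)/\sqrt W\leq2\rho\,.
\end{equation}

Next we pass to the current window. Let $\tilde m_t$ be the regression function of $\mu_b^{\nu_w}$, evaluated at $(Y_{wN+1},\ldots,Y_{t-1})$. Given everything up to time $wN$ and the function $\hat F_w$, the current hidden pair has law $\mu_b^{s_w}\leq\mu_b^{\nu_w}/\nu_w(s_w)$. By Lemma~\ref{L:ratio}, for every $\upsilon>0$,
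$$E|\hat\theta_t-\tilde m_t|^2/R^2\leq4P\{\nu_w(s_w)<\upsilon\}+8a_w/\upsilon\,.$$
At the $l$th visit to a state, the numerator of $\nu_w(s_w)$ equals $l$. So the event $\nu_w(s_w)<\upsilon$ occurs for at most $k\upsilon(W+k)\leq2k\upsilon W$ indices $w<W$. Take $\upsilon=(2\rho/k)^{1/2}$, use \eqref{eq:abar} and sum over $b$ to obtain
\begin{equation}\label{eq:first}
\frac1{W\Lambda}\sum_{t\leq WN}E|\hat\theta_t-\tilde m_t|^2\leq16(2k\rho)^{1/2}=\eta/8\,.
\end{equation}

It remains to compare $\tilde m_t$ with $m_t^*$. If state $s$ occurs $W_s$ times among $s_0,\ldots,s_{W-1}$, then
$$\prod_{w<W}\frac1{\nu_w(s_w)}=\binom{W+k-1}{W}\frac{W!}{\prod_sW_s!}\leq k^{2W}\,.$$
Applying Lemma~\ref{L:memory} conditionally in each window, we deduce that
$$\sum_{t\leq WN}E|\tilde m_t-m_t^*|^2\leq4(1+R^2)\,W\log k\,.$$
Combining this with \eqref{eq:first} and the inequality $|x+x'|^2\leq2|x|^2+2|x'|^2$ gives the risk bound.

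Finally, $K=O\{\Lambda+\log(1/\rho)\}$. Hence $r$, $n$ and $W_0$ are bounded by a fixed power of $dN(1+1/R)ke^\Lambda/\eta$. The computations in Section~\ref{sec:est} take a number of operations polynomial in $K$, $r$, $n$ and $Nd$.\hfill$\square$

\subsection{Proofs of Theorems~\ref{T:disc} and \ref{T:cont}}

In each case we bound the risk at horizons made of whole windows. Rounding a longer horizon up to a whole number of windows at most doubles the bound.

\begin{proof}[Proof of Theorem~\ref{T:disc}]
(a) Take $N=\lceil32(1+R^2)(\log k)/(\eta R^2)\rceil$. The bound in Theorem~\ref{T:finite} is then at most $\eta/2$, and \eqref{eq:oracle} gives ${\cal R}_T\leq\eta$ for $T\geq W_0N$. Since $\Lambda\leq34(1+R^2)(\log k)/\eta$ and $N=\Lambda/R^2$, the cost is as stated.

(b) Put $\eta=\epsilon/R^2$, $M=\lceil4R^2+32R^4/\epsilon\rceil$ and $\varrho=R/\sqrt M\leq1/2$. The pieces at \eqref{eq:split} have signals of norm at most $\varrho$. Let $N$ be the smallest multiple of $M$ with $\Lambda=N\varrho^2\geq40(\log k)/\eta$. Let $m_{t,a}$ be the conditional mean of $Y_{t,a}$ given the earlier pieces. As in (a), once $TM\geq W_0N$, the average of $E|\hat\theta_{t,a}-m_{t,a}|^2$ over the first $TM$ pieces is at most $\eta\varrho^2$.

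The pieces before time $t$ are functions of $Y_1,\ldots,Y_{t-1}$ and independent noise. Conditionally on them, and on the random numbers used in the fits, $Y_t$ therefore still has law $P_t$. By data processing, the chain rule and \eqref{eq:smallKL},
$$E\,\KL(P_t\,\|\,\hat P_t)\leq\sum_{a=1}^M\big(E|\hat\theta_{t,a}-m_{t,a}|^2/2+16\varrho^4\big)\,.$$
Hence ${\cal K}_T\leq\eta R^2/2+16R^4/M\leq\epsilon$. We have $\Lambda\leq CR^2(\log k)/\epsilon$, while $M$, $N$ and $1/\varrho$ are polynomial in $\Lambda$ and $1/\epsilon$. The cost bound follows from Theorem~\ref{T:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cont}]
Take $\Lambda=80(\log k)/\eta$, $L=\Lambda/R^2$ and $N=\lceil Ck^2e^{8\Lambda}/\eta^4\rceil$, with $C$ so large that $N\geq4\Lambda$ and the bound in Lemma~\ref{L:bins} is at most $\eta\Lambda/8$. The binned signals have squared norm at most $\Lambda/N\leq1/4$.

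Write $H(t)=h\{X(t)\}$. For each bin, orthogonality gives
$$\int_{I_b}E|H-\hat h|^2\,dt=\int_{I_b}E|H-\delta^{-1/2}m_b^*|^2\,dt+E|\hat\theta_b-m_b^*|^2\,.$$
Let $\pi^*$ be the optimal filter which is told the state at the start of the current window. By the Markov property, $E|H-\pi^*|^2\leq E|H-\pi|^2$ at all times. Apply Lemma~\ref{L:bins} in each window, conditionally on its initial state, and Theorem~\ref{T:finite} to the binned data. For $T=WL$ with $W\geq W_0$, this gives
$${\cal R}_T^c=\frac1{W\Lambda}\int_0^T\big(E|H-\hat h|^2-E|H-\pi|^2\big)\,dt\leq\frac\eta8+\frac{10\log k}\Lambda+\frac\eta4=\frac\eta2\,.$$
The quantities $N$, $e^\Lambda$ and $1/\eta$ are all at most $k^{C/\eta}$, and there are $N/\Lambda$ bins in a time interval of length $R^{-2}$. This gives the stated cost.
\end{proof}

\subsection{Proof of Theorem~\ref{T:lower}}

Index the standard basis $(e_x)$ of $\mathbb R^d$ by $x\in\mathbb F_2^\beta$, and put $S=\lceil16\beta/R^2\rceil\leq17\beta/R^2$. Fix secrets $a_1,\ldots,a_\beta\in\mathbb F_2^{\mathsf n}$. The signal consists of independent cycles. In each cycle we draw a uniform $x=(x_1,\ldots,x_J)\in(\mathbb F_2^\beta)^J$, and emit each of $Re_{x_1},\ldots,Re_{x_J}$ in turn for $S$ steps. Then come $\beta$ check steps. At the $j$th of these the signal is $R\sigma_je_0$, where $\sigma_j$ equals $(-1)^{\langle a_j,x\rangle}$ with probability $7/8$ and its negative otherwise, independently over $j$.

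A cycle has length $\ell=JS+\beta\leq18\beta J/R^2$. The hidden state records the position in the cycle, the current symbol or sign, and the partial sums of the $\beta$ parities. There are at most $\ell\,2^{2\beta}\leq18\beta\,2^{3\beta}\leq k$ states.

Decode each $x_i$ as the coordinate with the largest sum over its $S$ steps. The probability of any error in a cycle is at most $J2^\beta e^{-SR^2/4}\leq(4e^{-4})^\beta<0.001$. So, at a check step $t$, the past determines a guess of $\sigma_j$ that is right with probability at least $0.874$. Writing $c_t=E(\sigma_j\mid Y_1,\ldots,Y_{t-1})$, we get $E|c_t|\geq0.748$, and hence
\begin{equation}\label{eq:ct}
Ec_t^2\geq1/2\,.
\end{equation}

Let $T$ be the least multiple of $\ell$ with $T\geq{\cal T}$. A fraction $\beta/\ell$ of the steps are check steps, and $\eta\ell/\beta\leq1/50$. We construct from the predictor a score $\hat c_t\in[-1,1]$ such that, on average over the check steps,
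\begin{equation}\label{eq:corr}
E(\sigma_j\hat c_t)\geq1/8\,.
\end{equation}

If ${\cal R}_T\leq\eta$, let $\hat c_t$ be $\langle\hat\theta_t,e_0\rangle/R$, truncated to $[-1,1]$. The average of $E(\hat c_t-c_t)^2$ over the check steps is at most $1/50$. Now \eqref{eq:corr} follows from \eqref{eq:ct} and
$$E(\sigma_j\hat c_t)=E(c_t\hat c_t)\geq\{Ec_t^2-E(\hat c_t-c_t)^2\}/2\,.$$

If ${\cal K}_T\leq\eta$, let $\hat c_t$ be the sign of the $e_0$-coordinate of a draw from $\hat P_t$. Under $P_t$ this sign has mean $\{2\Phi(R)-1\}c_t$, where $\Phi$ is the standard normal distribution function and $2\Phi(R)-1\geq0.68$. By the Pinsker and Jensen inequalities, the expected total variation distance between $P_t$ and $\hat P_t$, averaged over the check steps, is at most $0.1$. So the left side of \eqref{eq:corr} is at least $0.68/2-0.2\geq1/8$.

The test for LPN is as follows. Choose $j$ uniformly, and choose the secrets $a_{j'}$, $j'\neq j$, uniformly. Simulate $T$ observations, using in each cycle a new LPN pair $(x,v)$ to supply $x$ and $\sigma_j=(-1)^v$. Run the predictor, select a cycle uniformly, and accept with probability $(1+\sigma_j\hat c_t)/2$, where $t$ is the $j$th check step of that cycle.

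If the $v$'s are noisy parities, the data follow our model with i.i.d.~uniform secrets, and the joint law of the secrets, signs and data does not depend on $j$. By \eqref{eq:corr}, the test accepts with probability at least $1/2+1/16$. If the $v$'s are fair bits, then $\sigma_j$ is independent of $\hat c_t$, and the test accepts with probability $1/2$. The total cost is at most $k^C{\cal T}^2$.\hfill$\square$

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Blum, A., Kalai, A. and Wasserman, H. (2003). Noise-tolerant learning, the parity problem, and the statistical query model. {\it J. ACM} {\bf 50}.
\item Delaigle, A. and Meister, A. (2019). Nonparametric density estimation for intentionally corrupted functional data. arXiv preprint.
\item Diakonikolas, I. and Kane, D.~M. (2024). Implicit high-order moment tensor estimation and learning latent variable models. arXiv preprint.
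\item Do, N.~T. and Dao, Q.~H. (2026). Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890.
\item Duncan, T.~E. (1970). On the calculation of mutual information. {\it SIAM J. Appl. Math.} {\bf 19}.
\item Han, Y., Jiang, T. and Wu, Y. (2024). Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes. arXiv:2404.15454.
\item Hsu, D., Kakade, S.~M. and Zhang, T. (2012). A spectral algorithm for learning hidden Markov models. {\it J. Comput. System Sci.} {\bf 78}.
\item Kellogg, R.~B. and Stephens, A.~B. (1978). Complex eigenvalues of a non-negative matrix with a specified graph. {\it Linear Algebra Appl.} {\bf 20}.
\item Kontorovich, A., Nadler, B. and Weiss, R. (2013). On learning parametric-output HMMs. {\it Proc. ICML}.
\item Liu, A. and Li, J. (2022). Clustering mixtures with almost optimal separation in polynomial time. {\it Proc. STOC}.
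\item Liu, A. and Moitra, A. (2025). Model stealing for any low-rank language model. {\it Proc. STOC}.
\item Lototsky, S., Mikulevicius, R. and Rozovskii, B.~L. (1997). Nonlinear filtering revisited: a spectral approach. {\it SIAM J. Control Optim.} {\bf 35}.
\item Mossel, E. and Roch, S. (2006). Learning nonsingular phylogenies and hidden Markov models. {\it Ann. Appl. Probab.} {\bf 16}.
\item Sharan, V., Kakade, S., Liang, P. and Valiant, G. (2018). Prediction with a short memory. {\it Proc. STOC}.
\item Stefanski, L.~A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. {\it Comm. Statist. Theory Methods} {\bf 18}.
\item Wonham, W.~M. (1965). Some applications of stochastic differential equations to optimal nonlinear filtering. {\it SIAM J. Control} {\bf 2}.
\item Zeitouni, O. and Dembo, A. (1988). Exact filters for the estimation of the number of transitions of finite-state continuous-time Markov processes. {\it IEEE Trans. Inform. Theory} {\bf 34}.
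\end{list}}

\end{document}
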